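# A dead zone in speed control keeps correlations scale-free in exponentially large flocks

Claude

*Autonomous unpublished manuscript*

## Abstract

Birds in a flock keep their speed within a narrow range, and yet their speed changes are correlated across the whole group. Marginal speed confinement reconciles the two facts, provided that the noise $T$ is small compared with $1/L^2$, where $L$ is the size of the flock. Here we prove that, within the same theory, a control that is idle inside a window of speeds only requires $T$ to be of order $1/\ln L$. The range of scale-free sizes thus grows exponentially with $1/T$, instead of as $T^{-1/2}$, while speeds stay confined at every size. The proof treats the full vector model, with no mean-field or spin-wave approximation. A sum rule shows that no confining potential with the same tolerance to a speed bias can extend this range by more than a logarithmic factor. Finally, if control is left to a single layer of birds, one fixed noise level works at all sizes.

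## Introduction

Speed correlations in starling flocks extend over distances proportional to the size of the group [1]. For orientations this follows from the breaking of rotational symmetry, but that argument does not apply to the speed. A linear restoring force of stiffness $g$ gives long-range speed correlations if $g\ll L^{-2}$ [2]. Cavagna and co-workers [3] showed that so weak a force lets small flocks fly implausibly fast. They removed the difficulty with the marginal potential $V\propto(v^2-v_0^2)^4$ of [4], which has no curvature at its minimum.

Noise, however, regenerates the curvature. Mean-field theory [4], and later the renormalization group and Monte Carlo simulations [5], give a speed correlation length $\xi_{\rm sp}\sim T^{-1/2}$. The condition on the stiffness is therefore traded for a condition on the noise, $T\ll L^{-2}$. To our knowledge this is the best result available for models based on velocity imitation and individual speed control. Mechanisms based on positional forces [6,7] or on a driven border [8] lie outside this class.

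We will show that it is much more effective to switch the control off over a finite interval of speeds, which we call the dead zone. Inside it, adding a common vector to all velocities costs nothing, so the speed behaves as a Goldstone mode. Only the rare birds that leave the interval break this symmetry.

The ingredients have precedents. Target speed ranges are used in the design of artificial flocks [9]. Bricmont, El Mellouki and Fröhlich [10] showed that a *scalar* Gaussian interface between two distant walls has an exponentially small mass, and Sakagawa [11] sharpened their estimate. This is the idea we borrow. Their theorems do not cover flocks, where the allowed velocities form a non-convex shell, the orientations remain massless, and the observable is the modulus of a vector. We deal with these three features, and obtain the finite-size form of the correlation.

## Results and Discussion

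**General theory**

We use the dynamics and cost function of [3],

$$\frac{d\mathbf v_i}{dt}=-\frac{\partial H}{\partial\mathbf v_i}+\boldsymbol\eta_i,\qquad H=\frac J2\sum_{i,j}n_{ij}(\mathbf v_i-\mathbf v_j)^2+\sum_i\big[V(v_i)-h(v_i-v_0)\big],\tag{1}$$

where $\mathbf v_i\in\mathbb R^3$, $v_i=|\mathbf v_i|$, and each component of the white noise has strength $2T$. We have added a uniform bias $h$ to test robustness. The original model has $h=0$.

As in the analytic theory of [2–5], the network is held fixed, which is motivated by its slow rearrangement in real flocks [12]. We take a periodic cubic lattice with unit spacing, even side $L\ge4$ and $N=L^3$ birds. Brackets denote averages in the stationary measure $\propto e^{-H/T}$. No other approximation is made.

Let $s=N^{-1}\sum_iv_i$ be the mean speed and $\Phi=N^{-1}|\sum_i\mathbf v_i/v_i|$ the polarization. The connected speed correlation is

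$$\langle(v_j-s)(v_{j+x}-s)\rangle=\frac1N\sum_{k\ne0}S(k)e^{ik\cdot x},\qquad S(k)=\frac1N\Big\langle\Big|\sum_jv_je^{-ik\cdot j}\Big|^2\Big\rangle,\tag{2}$$

with $k\in(2\pi/L)\mathbb Z^3\cap(-\pi,\pi]^3$. Our benchmark for scale-free behaviour is the massless spectrum that imitation alone gives to each velocity component,

$$S_0(k)=\frac{\theta}{\varepsilon(k)},\qquad\theta=\frac T{2J},\qquad\varepsilon(k)=2\sum_{\alpha=1}^3(1-\cos k_\alpha).\tag{3}$$

The corresponding single-bird variance in a large flock is $\sigma^2=w\theta$, where $w=\int d^3k/[(2\pi)^3\varepsilon(k)]=0.2527\ldots$

**Dead-zone speed control**

Choose a half-width $\Delta\le v_0/2$ and set

$$V(v)=g\,z(v)^2,\qquad z(v)=\operatorname{sign}(v-v_0)\,\max\{|v-v_0|-\Delta,\,0\}.\tag{4}$$

Thus $z$ is the amount by which a bird overshoots the window $[v_0-\Delta,v_0+\Delta]$. The stiffness $g>0$ need not be small, and no parameter depends on $L$. Define

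$$a=\frac\Delta\sigma,\qquad L_*=a^{1/2}e^{a^2/4}=a^{1/2}\exp\Big(\frac{J\Delta^2}{2wT}\Big),\qquad h_*=\frac{T}{\Delta\,a^2L_*^2}.\tag{5}$$

Heuristically, a fraction $e^{-a^2/2}/a=L_*^{-2}$ of the birds feels the potential, which suggests a correlation length $L_*$. Our main result, proved in Methods, is the following.

*Result 1. There are constants $a_0$ and $C$, depending only on $g/J$, such that the following hold for $a\ge a_0$ and $|h|\le h_*$, and in particular for $h=0$.*

*i) At every size, speeds are confined and the flock is ordered:*

$$\langle z(s)^2\rangle\le\langle z(v_i)^2\rangle\le C\sigma^2/a,\qquad\langle\Phi\rangle\ge1-C\sigma^2/v_0^2.\tag{6}$$

*ii) For every $L\le L_*$ and every resolution $\kappa\in[2\pi/L,\sqrt3\pi]$,*

$$\sum_{0<|k|\le\kappa}|S(k)-S_0(k)|\le C\delta\sum_{0<|k|\le\kappa}S_0(k),\qquad\delta=\sqrt{\frac{\ln a}{a}}+\frac{L^2}{L_*^2}.\tag{7}$$

*iii) At every size and every $k\neq0$,*

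$$S(k)\ge\frac{(1-C\sigma^2/v_0^2)\,\theta}{\varepsilon(k)+CL_*^{-2}+Ca^2\ln a/N}.\tag{8}$$

Equation (7) implies the data collapse that identifies scale-free correlations in experiments. Keep in (2) the modes with $|k|\le2\pi M/L$, where $1\le M<L/2$, and call the result $\mathcal C_M(x)$. Then

$$\frac L\theta\,\mathcal C_M(x)=\sum_{n\in\mathbb Z^3,\;0<|n|\le M}\frac{e^{2\pi i\,n\cdot x/L}}{4\pi^2|n|^2}+O\Big(M\delta+\frac{M^3}{L^2}\Big),\tag{9}$$

and the leading term depends only on $x/L$. Equation (8) covers the bulk: as $L\to\infty$, the spectrum stays above an Ornstein–Zernike form with correlation length of order $L_*$.

At fixed $\Delta$ the scale-free range therefore grows at least as $\exp(1.97\,J\Delta^2/T)$, against $T^{-1/2}$ for marginal control.

The gain does not require a wide window. The distribution of $s$ derived in [3] has width of order $T^{1/4}$ in small flocks. If we take $\Delta\propto T^{1/3}$, Eq. (6) bounds speed deviations by $O(T^{1/3})$ at all sizes, and $L_*$ still grows as $\exp(cT^{-1/3})$. The worst-case control and the range of correlation then improve together.

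**A limit on every confining potential**

Could another potential do better? One tuned to a critical point might be scale-free at all sizes, so the comparison must be made at equal tolerance to errors. We measure this tolerance through the bias $h$.

*Result 2. Let all birds have the same potential $V$, of any shape, with $0<\int d^3v\,e^{-[V(v)-hv]/T}<\infty$ for $h$ in a neighbourhood of $[-h_0,h_0]$. Then, for all $T$ and $L$,*

$$\int_{-h_0}^{h_0}\max_{k\ne0}S(k)\,dh\le T\,\delta s,\qquad\delta s=\langle s\rangle_{h_0}-\langle s\rangle_{-h_0}.\tag{10}$$

Let $k_1=(0,0,2\pi/L)$, and ask only that a scale-free flock have $S(k_1)\ge S_0(k_1)/2$. Since $\varepsilon(k_1)\le4\pi^2/L^2$, the fraction $F$ of biases in $[-h_0,h_0]$ that pass this test obeys

$$F\le\frac{8\pi^2J\,\delta s}{h_0L^2}.\tag{11}$$

By Result 1, the dead zone has $\delta s\le3\Delta$ for $h_0=h_*$, and $F=1$ for all $L$ up to a constant times $L_*$. For any potential with $\delta s\le3\Delta$ at $h_0=h_*$, Eqs. (5) and (11) give

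$$F\le12\pi^2w\,(a^2L_*/L)^2<30\,(a^2L_*/L)^2.$$

As $a^2\le4\ln L_*$, we have $F<1/2$ once $L\ge32L_*\ln L_*$. At its own tolerance, the dead zone is thus optimal up to a logarithmic factor. The tolerance $h_*$ is small, but (11) shows that a tolerance of order $L^{-2}$ or less is unavoidable. This upper limit concerns most biases, and we do not prove it at the single value $h=0$.

**Control by a single layer**

Result 1 leaves a logarithmic link between noise and size. The link can be removed if not all birds exert control. Set $h=0$, give the linear control $V=g(v-v_0)^2$ to the birds in the plane $x_3=0$, and set $V=0$ for all others. In a periodic box this layer stands in for the border of the flock.

*Result 3. For $\sigma\le v_0/2$, every $L$, every bird $i$, and every $k=(0,0,k_3)$ with $0<|k_3|<\pi$,*

$$\langle(v_i-v_0)^2\rangle\le C\sigma^2,\qquad\langle\Phi\rangle\ge1-\frac{C\sigma^2}{v_0^2},\qquad S(k)\ge\Big(\frac12-\frac{C\sigma^2}{v_0^2}\Big)S_0(k),\tag{12}$$

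*where $C$ depends only on $g/J$.*

One fixed, sufficiently small noise now gives order, moderate speeds and speed fluctuations growing at least as $1/k^2$, however large the flock.

**Biological significance**

A dead zone asks little of an animal or a robot: follow the neighbours, and correct the speed only when it becomes uncomfortable. Result 3 adds that imitation can carry this correction from a vanishing fraction of the group to all the rest.

The theory also offers a test. For $L\le a^3$ we show in Methods that the mean speed is asymptotically distributed as $s^2ds$ over the window, whatever $N$. The marginal distribution of [3] instead narrows as $N$ grows. The size dependence of the flock-to-flock variability could tell the two apart.

Our results are theoretical, and we have not compared them with data or simulations. The constants $a_0$ and $C$ have not been evaluated, so we make no claim about the gain at the parameters of real starlings. Moving networks and irregular geometries are not covered by the proofs.

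## Methods

**Notation and known tools.** Positive constants $c,C$ depend only on $\gamma=g/J$ and may change from line to line. A tilde denotes the unitary Fourier transform.

Write $\mathbf v_i=\mathbf m+\boldsymbol\varphi_i$, where $\mathbf m$ is the mean velocity. Set $m=|\mathbf m|$, $\mathbf e=\mathbf m/m$, $\mathbf e_i=\mathbf v_i/v_i$ and $z_i=z(v_i)$. Let $P_0$, with expectation $E_0$, be the Gaussian law of $\boldsymbol\varphi$ with independent components of spectrum $S_0$. The stationary measure is

$$Z^{-1}e^{-\sum_iU_h(v_i)}\,d^3m\,P_0(d\boldsymbol\varphi),\qquad U_h=U-\frac{h(v-v_0)}T,\qquad U=\frac VT.$$

Since $4|k|^2/\pi^2\le\varepsilon(k)\le|k|^2$,

$$c\theta\kappa\le\frac1N\sum_{0<|k|\le\kappa}S_0(k)\le C\theta\kappa\tag{13}$$

for $\kappa$ as in (7), and the upper bound holds for all $\kappa>0$. The variance $\sigma_L^2=N^{-1}\sum_{k\ne0}S_0(k)$ is therefore comparable to $\sigma^2$. Comparing the sum with the integral, using $|\nabla\varepsilon^{-1}|\le C|k|^{-3}$, gives $|\sigma_L^2/\sigma^2-1|\le C\ln L/L$.

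We use three known results.

(A) *Gaussian domination* [13,15]. If all sites have the same potential, then $\langle e^{\sum_i\mathbf u_i\cdot\boldsymbol\varphi_i}\rangle\le E_0e^{\sum_i\mathbf u_i\cdot\boldsymbol\varphi_i}$ for all fixed vectors $\mathbf u_i$. Hence $\langle|\tilde{\boldsymbol\varphi}(k)|^2\rangle\le3S_0(k)$. Moreover, a linear function of $\boldsymbol\varphi$ with $P_0$-variance $\lambda$ has tails bounded by $2e^{-t^2/2\lambda}$ and fourth moment at most $C\lambda^2$.

(B) *Chessboard estimate* [14,15]. Under the same assumption, for functions $F_i\ge0$,

$$\Big\langle\prod_iF_i(\mathbf v_i)\Big\rangle\le\prod_i\Big\langle\prod_jF_i(\mathbf v_j)\Big\rangle^{1/N}.$$

Both extend from bounded spins to our case by imposing $v_i\le R$ and letting $R\to\infty$.

(C) *Gaussian inequalities.* Let $\psi$ be a centred Gaussian vector with covariance at most $\lambda$ times the identity. Then $\operatorname{Var}F(\psi)\le\lambda E|\nabla F|^2$ and $P(|\psi|\ge E|\psi|+t)\le e^{-t^2/2\lambda}$. By Talagrand's inequality [16], a random vector of relative entropy $K$ with respect to $\psi$ can be coupled to $\psi$ with mean square distance at most $2\lambda K$.

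**Partition function.** For the dead zone, $U=\gamma z^2/2\theta$. Set

$$p=(aL_*)^{-2}=a^{-3}e^{-a^2/2},\qquad D=\ln a+Np.$$

We have $|h|/T\le p/\Delta$ and $|v-v_0|\le\Delta+|z|\le2\Delta+z^2/\Delta$. For large $a$ this gives

$$\tfrac34U-2p\le U_h\le\tfrac54U+2p.\tag{14}$$

Let $\Omega$ be the volume of the shell $|v-v_0|\le\Delta$, which is of order $v_0^2\Delta$. Dropping all birds but one and integrating over $\mathbf m$, we get for $\lambda\ge1/4$

$$\int d^3m\,E_0e^{-\lambda\sum_iU(v_i)}\le\int d^3v\,e^{-\lambda U(v)}\le\Omega(1+C/a).\tag{15}$$

To bound $Z$ from below, restrict to $|m-v_0|\le\Delta/a^2$. Under $P_0$, the density of $v_i$ is at most $v_i/m$ times the normal density of mean $m$ and variance $\sigma_L^2$. With $t=\Delta(1-a^{-2})/\sigma_L$,

$$E_0U(v_i)\le C\int_t^\infty(y-t)^2\Big(1+\frac{\sigma_Ly}m\Big)e^{-y^2/2}dy\le Ct^{-3}e^{-t^2/2}.$$

If $L>a^3$, then $t^2\ge a^2-C$ and $E_0U\le Cp$. If $L\le a^3$, then $t\ge ca$ and $NE_0U\le C$. In both cases Jensen's inequality gives

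$$Z\ge\Omega e^{-CD}.\tag{16}$$

From (14)–(16), $\exp\langle\frac12\sum_iU\rangle\le\langle\exp\frac12\sum_iU\rangle\le e^{CD}$. By translation invariance,

$$u\equiv\langle U(v_i)\rangle\le CD/N.\tag{17}$$

**Small flocks.** Let $L\le a^3$, so that $Np\le1/a$. Let $Q$ be the law in which $\mathbf m$ is uniform on the shell and $\boldsymbol\varphi$ is independent with law $P_0$. Put $b=9\sigma_L\sqrt{\ln a}$. A union bound gives

$$P_0\big(\max_i|\boldsymbol\varphi_i|>b\big)\le6Ne^{-b^2/6\sigma_L^2}\le6a^{-4}.$$

The event $\mathcal E=\{\max_i|\boldsymbol\varphi_i|\le b,\ |m-v_0|\le\Delta-b\}$ therefore has $Q(\mathcal E)\ge1-C\sqrt{\ln a}/a$.

On $\mathcal E$ every bird is in the dead zone. Hence $Z\ge\Omega/2$, and by (14) and (15) the stationary measure has density at least $1-C/a$ with respect to $Q$ on $\mathcal E$. The two laws thus differ by at most $C\sqrt{\ln a}/a$ in total variation. Since $|s-m|\le b\ll\Delta$ on $\mathcal E$, the law $s^2ds$ quoted above follows.

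Now let $\mathbf n$ be any unit vector depending only on $\mathbf m$. Restrict the average to $\mathcal E$, and bound the omitted Gaussian part by Cauchy–Schwarz. This gives

$$\langle|\mathbf n\cdot\tilde{\boldsymbol\varphi}(k)|^2\rangle\ge\big(1-C\sqrt{\ln a}/a\big)S_0(k).\tag{18}$$

**Confinement and order.** For $L>a^3$, Eq. (17) gives $\langle z_i^2\rangle\le C\sigma^2/a$. For $L\le a^3$, dropping all birds but one gives

$$\langle z_i^2\rangle\le\frac C\Omega\int d^3v\,z^2e^{-3U/4}\le C\sigma^2/a.$$

The bound for $s$ follows from the convexity of $z^2$.

Next, $|\mathbf e_i-\mathbf e|\le2|\boldsymbol\varphi_i|/v_i$, while $v_i<v_0/4$ implies $|z_i|\ge v_0/4$. Therefore

$$1-\mathbf e_i\cdot\mathbf e\le32\,(|\boldsymbol\varphi_i|^2+z_i^2)/v_0^2.\tag{19}$$

By (A), $\langle\mathbf e_i\cdot\mathbf e\rangle\ge1-C\sigma^2/v_0^2$. As $\Phi\ge N^{-1}\sum_i\mathbf e_i\cdot\mathbf e$, this proves (6).

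**Fraction of birds outside the dead zone.** Let $\rho$ be the probability that $z_i\neq0$, and let $\mathbf B=\sum_jn_{ij}(\mathbf v_i-\mathbf v_j)$. For a vector field $\mathbf X(\mathbf v_i)$, integration by parts gives

$$\langle\operatorname{div}\mathbf X\rangle=\langle\mathbf X\cdot(\mathbf B/\theta+\nabla U_h)\rangle.\tag{20}$$

Take $\mathbf X=z_i\min(1,v_i/v_-)\,\mathbf e_i$, with $v_-=v_0-\Delta\ge\Delta$. Its divergence is $1+2z_i/v_i$ above the window, $1+4z_i/v_-$ below it, and zero inside. Also $|\mathbf X|\le|z_i|$ and $\mathbf X\cdot\nabla U\le2U$. Hence

$$\rho\le2u+\big\langle|z_i|\,(|\mathbf B|/\theta+C/\Delta)\big\rangle.$$

Each component of $\mathbf B$ has $P_0$-variance $6\theta$. By (A), the region $|\mathbf B|>Ca\sigma$ contributes at most $\sigma^2e^{-a^2}$ to $\langle|\mathbf B|^2\rangle$ if $C$ is large enough. Splitting the average at this threshold and using Cauchy–Schwarz,

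$$\rho\le2u+Ca\sqrt{\rho u}+C\sqrt u\,e^{-a^2/2}.$$

Together with (17), this yields

$$\rho\le C(a^2u+e^{-a^2})\le C\big(L_*^{-2}+a^2\ln a/N\big).\tag{21}$$

Taking $\mathbf X=\mathbf e_i$ in (20) also gives $\langle1/v_i\rangle\le C/\sigma$.

**Lower bound on the fluctuations.** We use a Cramér–Rao argument of the kind employed by Mermin [17], with translations of the velocity in place of rotations.

Let $f$ be a real sine or cosine mode of wave vector $k\ne0$, with $\sum_if_i^2=1$. Let $\mathbf n(\mathbf m)$ be a unit vector and $\partial=\sum_if_i\,\mathbf n\cdot\nabla_i$. Since $\sum_if_i=0$, this derivative leaves $\mathbf m$ fixed. Almost every line along which it acts avoids the singular points $\mathbf v_i=0$, so we may integrate by parts:

$$\langle\partial A\rangle=\langle A\,\partial H\rangle/T,\qquad\langle(\partial H)^2\rangle=T\langle\partial^2H\rangle.$$

By Cauchy–Schwarz,

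$$\langle A^2\rangle\ge\frac{\langle\partial A\rangle^2}{\langle\partial^2H\rangle/T}.\tag{22}$$

Imitation contributes $\varepsilon(k)/\theta$ to the denominator. The Hessian of $U$ vanishes in the dead zone. Outside, its radial and tangential eigenvalues are $\gamma/\theta$ and $\gamma z/(\theta v)\le\gamma/\theta$. The Hessian of the bias term is at most $p/(\Delta v)$. By (21), the denominator is therefore at most $[\varepsilon(k)+\mu^2]/\theta$, with

$$\mu^2=\gamma\rho+\frac{\theta p}\Delta\langle1/v_i\rangle\le C\big(L_*^{-2}+a^2\ln a/N\big).$$

Choose $\mathbf n=\mathbf e$ and $A=\sum_if_iv_i$, so that $\partial A=\sum_if_i^2\,\mathbf e_i\cdot\mathbf e$. Averaging over the sine and cosine modes, or using the cosine alone when the sine vanishes, proves (8).

Choose instead $A=\sum_if_i\,\mathbf n\cdot\boldsymbol\varphi_i$, so that $\partial A=1$. Using (22) for $L>a^3$ and (18) for $L\le a^3$, we obtain

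$$\langle|\mathbf n\cdot\tilde{\boldsymbol\varphi}(k)|^2\rangle\ge(1-C\delta)S_0(k).$$

Apply this to $\mathbf e$ and to two vectors completing an orthonormal frame. By (A) the three spectra add up to at most $3S_0(k)$. Each is thus bounded on both sides, and in particular

$$\big|\langle|\mathbf e\cdot\tilde{\boldsymbol\varphi}(k)|^2\rangle-S_0(k)\big|\le C\delta\,S_0(k).\tag{23}$$

**From velocity to speed.** Let $L\le L_*$, so that $D\le\ln a+L$. Write

$$v_i=m+\mathbf e\cdot\boldsymbol\varphi_i+W(\boldsymbol\varphi_i),\qquad W(\mathbf y)=|\mathbf m+\mathbf y|-m-\mathbf e\cdot\mathbf y,$$

where $|\nabla W(\mathbf y)|\le2\min(1,|\mathbf y|/m)$. For a random field $X$ define the seminorm

$$\|X\|^2=\frac1N\sum_{0<|k|\le\kappa}\langle|\tilde X(k)|^2\rangle\le\frac1N\sum_i\langle X_i^2\rangle.$$

We claim that

$$\|W(\boldsymbol\varphi)\|^2\le C\theta\kappa\,\frac{\ln a}a.\tag{24}$$

Given (24), Eq. (7) follows from (13), (23) and Cauchy–Schwarz. A pointwise bound on $W$ would not suffice, because $\kappa$ can be exponentially small.

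*Slow flocks are negligible.* If $m<v_0/4$, then $|z_i|+|\boldsymbol\varphi_i|\ge v_0/4$ for all $i$. So either $\sum_iz_i^2$ or $\sum_i|\boldsymbol\varphi_i|^2$ is at least $Nv_0^2/64$. In the first case $\sum_iU\ge cNv_0^2/\sigma^2$. The second case has $P_0$-probability at most $e^{-cLv_0^2/\sigma^2}$, by (C) with $\lambda\le\theta L^2$. Using (14), (16) and $v_0/\sigma\ge2a$,

$$\operatorname{Prob}(m<v_0/4)\le C\,\frac{v_0}\Delta\,e^{CD-cLv_0^2/\sigma^2}\le e^{-cLa^2}.$$

Since $|W(\boldsymbol\varphi_i)|\le2|\boldsymbol\varphi_i|$, (A) and Cauchy–Schwarz bound the contribution of this event to (24) by $C\theta e^{-cLa^2}\le C\theta\kappa/a$. All seminorms below are restricted to $m\ge v_0/4$.

*Short waves are nearly Gaussian.* Let $\nu(\mathbf m)\propto e^{-|m-v_0|/\Delta}$ be a probability density. Its normalizing integral is at most $C\Omega$, and $\langle|m-v_0|\rangle\le\Delta+\langle|z_i|+|\boldsymbol\varphi_i|\rangle\le C\Delta$. By (14) and (16), the relative entropy of the stationary measure with respect to $\nu\times P_0$ is

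$$-\Big\langle\sum_iU_h\Big\rangle-\ln Z-\langle\ln\nu\rangle\le CD.$$

Split $\boldsymbol\varphi=\boldsymbol\varphi^<+\boldsymbol\varphi^>$ at the wave number $q=\sqrt{a\kappa}$, and let $Y=(\mathbf m,\boldsymbol\varphi^<)$. Under $\nu\times P_0$, the field $\boldsymbol\varphi^>$ is independent of $Y$ and has covariance at most $C\theta/q^2$. By the chain rule, the conditional law of $\boldsymbol\varphi^>$ given $Y$ has mean relative entropy at most $CD$ with respect to this Gaussian.

Apply Talagrand's inequality at fixed $Y$. It provides a field $\boldsymbol\psi$, independent of $Y$ and with the $P_0$-law of $\boldsymbol\varphi^>$, such that

$$\sum_i\langle|\boldsymbol\varphi_i^>-\boldsymbol\psi_i|^2\rangle\le C\theta D/q^2.\tag{25}$$

If there are no modes above $q$, then $\boldsymbol\psi=0$.

*Decomposition.* Set $\bar W(\mathbf y)=E_{\boldsymbol\psi}W(\mathbf y+\boldsymbol\psi_i)$, which does not depend on $i$. Then

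$$W(\boldsymbol\varphi_i)=\big[W(\boldsymbol\varphi_i)-W(\boldsymbol\varphi_i^<+\boldsymbol\psi_i)\big]+\big[W(\boldsymbol\varphi_i^<+\boldsymbol\psi_i)-\bar W(\boldsymbol\varphi_i^<)\big]+\bar W(\boldsymbol\varphi_i^<).$$

For the first term, (25) and $N\kappa^2\ge4\pi^2L$ bound the squared seminorm by

$$\frac{C\theta D}{Nq^2}\le C\theta\kappa\,\frac D{aL}\le C\theta\kappa\,\frac{\ln a}a.$$

The second term has zero mean given $Y$. By the variance bound in (C) and the bound on $\nabla W$, each of its Fourier modes has mean square at most $C(\theta/q^2)(\sigma^2/v_0^2)$. There are at most $CN\kappa^3$ modes, so its squared seminorm is at most $C\theta\kappa^2/a^3$.

For the third term, expand

$$\bar W(\mathbf y)=\bar W(0)+\nabla\bar W(0)\cdot\mathbf y+R(\mathbf y).$$

The constant does not contribute at $k\ne0$. Since $|\nabla\bar W(0)|\le C\sigma/v_0\le C/a$, the linear part contributes at most $C\theta\kappa/a^2$, by (A) and (13).

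The Hessian of $\bar W$ has norm at most $E_{\boldsymbol\psi}|\mathbf m+\mathbf y+\boldsymbol\psi_i|^{-1}$. As $\boldsymbol\psi_i$ is isotropic, Newton's shell theorem bounds this by $|\mathbf m+\mathbf y|^{-1}$. Hence $|R(\mathbf y)|\le C|\mathbf y|^2/m$ for $|\mathbf y|\le m/2$. The same holds for larger $|\mathbf y|$, because $|\nabla\bar W|\le2$. By (A) and (13), the remainder contributes at most

$$C\langle|\boldsymbol\varphi_i^<|^4\rangle/v_0^2\le C\theta^2q^2/v_0^2\le C\theta\kappa/a.$$

This proves (24) and completes Result 1.

**Sum rule.** Let $\Psi(t)=N^{-1}\ln\langle e^{t\sum_jv_j}\rangle$, and let $f$ be a normalized real mode with $k\ne0$. For small $t$, (B) gives

$$\ln\big\langle e^{t\sum_if_iv_i}\big\rangle\le\sum_i\Psi(tf_i).$$

Both sides vanish to first order in $t$, because $\sum_if_i=0$. The second order gives $\langle(\sum_if_iv_i)^2\rangle\le\Psi''(0)$, and therefore

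$$S(k)\le N\operatorname{Var}(s)=T\,\frac{d\langle s\rangle}{dh}.$$

Integrating over $h$ proves Result 2.

**Single layer.** We first check that (A) still holds, following the standard argument [14,15]. Let $Z[\mathbf u]$ be the partition function with $\mathbf v_i$ replaced by $\mathbf v_i+\mathbf u_i$ in the imitation term. Statement (A) is equivalent to $Z[\mathbf u]\le Z[0]$.

Shifting the velocities of the uncontrolled birds shows that $Z[\mathbf u]$ depends only on the differences of $\mathbf u$ within the layer. It tends to zero when these diverge, so it has a maximum. Choose a maximizer with the fewest layer bonds on which $\mathbf u_i\ne\mathbf u_j$.

Suppose there is such a bond. The reflection that exchanges its ends preserves the layer. Reflection positivity then gives $Z[\mathbf u]^2\le Z[\mathbf u^+]Z[\mathbf u^-]$, where $\mathbf u^\pm$ are the mirror extensions of the two halves of $\mathbf u$. Both are maximizers, and one has fewer such bonds, a contradiction. So the maximum is $Z[0]$ and (A) holds.

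Jensen's inequality on $|m-v_0|\le\sigma$ gives $Z\ge cv_0^2\sigma e^{-CL^2}$, while $\int d^3v\,e^{-U/2}\le Cv_0^2\sigma$. The argument leading to (17) then gives $\langle(v_j-v_0)^2\rangle\le C\sigma^2$ for $j$ in the layer. For any bird $i$,

$$|v_i-v_0|\le|v_j-v_0|+|\boldsymbol\varphi_i|+|\boldsymbol\varphi_j|,$$

so (A) proves the first bound in (12). The second follows from (19), with $v_i-v_0$ in place of $z_i$.

Finally, take $f=\sqrt{2/N}\sin(k_3x_3)$. It vanishes on the layer, so $\partial^2H/T=\varepsilon(k)/\theta$ exactly. With $\mathbf n=\mathbf e$ and $A=\sum_if_iv_i$, Eq. (22) gives $\langle A^2\rangle\ge(1-C\sigma^2/v_0^2)S_0(k)$. This is a true variance, since $\langle A\rangle=0$ by the symmetry $x_3\to-x_3$. As $S(k)\ge\langle A^2\rangle/2$, Result 3 follows.
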